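\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}

\title{The Distortion of Random Survivors: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ items are to be divided among agents with quotas, who have random values for the items and reveal only their rankings. Caragiannis, Gkatzelis, and Homrighausen proved that their Random Survivors mechanism has the optimal distortion of $e/(e-1)$ for all quotas and all unbiased-favorites distributions. We give a short proof of this theorem, for the same mechanism and under the same assumptions. It uses no integrals, derivatives, or series expansions, and rests on one algebraic identity and one decreasing sequence. It also gives the sharper bound $\left(1-(1-1/m)^m\right)^{-1}$, which is best possible for every $m$. We include a short proof of the matching lower bound.
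\end{abstract}

\section{Introduction}

In a $\bb$-matching problem, $m$ indivisible items are distributed among $n$ agents, and agent $i$ may receive up to $b_i$ of them, where the quotas $b_i$ add up to $m$. An \emph{ordinal} mechanism sees how the agents rank the items but not how much they value them. Its \emph{distortion} is the factor by which its social welfare can fall short of the optimum.

With adversarial values, this factor grows polynomially in $n$, even for normalized values and unit quotas~\citep{FFZ14}. \citet{CGH26} showed that it drops to $e/(e-1)$ when each agent draws her values from her own unknown distribution, provided that her favorite bundle is uniformly distributed. Their \emph{Random Survivors} (RS) mechanism keeps agent $i$ with probability $1-\frac{b_i-1}{3m}$ and raffles each item among the remaining agents who count it as a favorite.

The mechanism takes one sentence to describe, but its analysis takes several pages. That analysis writes the probability of winning an item as an integral. It then combines a single-crossing argument, a truncated binomial expansion, and a monotonicity lemma proved by differentiating twice. This motivates our question:

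\begin{center}
\emph{Is there an elementary reason why the Random Survivors mechanism is optimal?}
\end{center}

\subsection{Our Results}

\paragraph{Optimal distortion bounds (Section~\ref{sec:distortion}).}
We prove that RS gives every agent each of her favorite items with probability at least $1-(1-1/m)^m$. This implies the main theorem of~\citep{CGH26}, with a slightly better constant for each $m$.

The proof compares an arbitrary instance with the one-to-one instance on the same items, in two steps. First, splitting a rival of quota $b$ into $b$ rivals of quota $1$ can only hurt an agent. This comes down to the fact that $k+z\geq 3$ whenever $k\geq 1$ and $z\geq 2$, which also explains the $3$ in the survival probability. Second, against rivals of quota $1$, an agent is worst off when her own quota is $1$. This comes down to the fact that the sequence $1+\frac1m,\frac22,\frac23,\frac24,\dots$ is decreasing. We also shorten the proof of the lower bound, by conditioning on the event that exactly one value is non-zero.

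\paragraph{Additional observations (Section~\ref{sec:conclusion}).}
We note that a known allocation rule of \citet{FV10} has the best possible distortion for every individual quota vector. In the terminology of~\citep{CGH26}, its distortion gap is $1$.

\subsection{Related Work}

Distortion was introduced by \citet{PR06} and is surveyed in~\citep{AFSV21}. Our model, the mechanism, and the Bernoulli instances in the lower bound are those of \citet{CGH26}. We also keep the outline of their upper bound, which reduces welfare to the probability of winning a favorite item and then replaces the rivals one at a time. In particular, Inequality~(\ref{eq:split}) below appears in their paper in integral form. Our contribution is the way in which the two inequalities in this outline are proved. We know of no other analysis of RS.

Assigning one item among agents who request it independently is the single-item case of \emph{contention resolution}~\citep{FV10,CVZ14}. Several schemes serve each requester with probability at least $1-1/e$, including those of \citet{FV10} and \citet{LS18}, which have short analyses. Applied item by item, they give \emph{other} mechanisms with distortion $e/(e-1)$, but they do not give a guarantee for RS. Schemes that discard requests independently and then choose uniformly, as RS does, were studied by \citet{BGMMS21}.

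The closest recent argument is due to \citet{DLN26}. They keep a request of probability $x$ with probability $1-x/e$ and replace the rivals one at a time by Poisson variables. They justify the replacement using generating functions, integration by parts, and a Taylor estimate. Our Lemma~\ref{lem:split} obtains this step, as well as the corresponding step for RS, from a one-line pointwise inequality.

\section{Preliminaries}

Let $[n]$ be the set of agents and $[m]$ the set of items. The quota vector $\bb=(b_1,\dots,b_n)$ consists of positive integers with sum $m$. A \emph{matching} gives disjoint bundles $M_1,\dots,M_n$ to the agents, with $|M_i|\leq b_i$. Agent $i$ has a value $v_{ig}\geq 0$ for item $g$ and the value $v_i(S)=\sum_{g\in S}v_{ig}$ for a bundle $S$. The \emph{social welfare} of a matching is $\SW=\sum_i v_i(M_i)$, and $\OPT$ is its maximum over all matchings.

Independently of the other agents, agent $i$ draws her whole value vector from a distribution $F_i$ and ranks the items by value, breaking ties uniformly at random. The first $b_i$ items in her ranking form her set $T_i$ of \emph{favorites}. The distribution $F_i$ is \emph{unbiased-favorites} (UF) if $T_i$ is uniformly distributed over the bundles of size $b_i$. In that case, $\Pr[g\in T_i]=b_i/m$ for every item $g$.

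An ordinal mechanism $\mathcal{M}$ maps the quotas and rankings to a possibly random matching. Its distortion on $\bb$ is
\[
\dist(\mathcal{M},\bb)=\sup_{F_1,\dots,F_n}\frac{\E[\OPT]}{\E[\SW]},
\]
where $\SW$ refers to the output of $\mathcal{M}$ and the supremum ranges over UF distributions with $0<\E[\OPT]<\infty$. The distortion of $\mathcal{M}$ is the supremum of $\dist(\mathcal{M},\bb)$ over all $\bb$.

Throughout, $B_s$ denotes a binomial random variable with $s$ trials and success probability $1/m$. We write
\[
\rho_m=1-\left(1-\frac1m\right)^m,
\]
and recall that $\rho_m>1-1/e$ and that $\rho_m\to 1-1/e$ as $m\to\infty$.

\section{Tight Distortion Bounds}\label{sec:distortion}

We show that, among instances with $m$ items, the best achievable distortion is exactly $1/\rho_m$ and that RS achieves it. The two subsections can be read independently.

\subsection{The Lower Bound}

The lower bound needs only unit quotas and i.i.d.\ values. As in~\citep{CGH26}, the hard distribution depends on the number of agents.

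\begin{theorem}\label{thm:lower}
For every $n$ and $\delta>0$, there is a distribution $F$ on $\{0,1\}$ with the following property. On the one-to-one instance with $n$ agents and all values drawn i.i.d.\ from $F$, every ordinal mechanism has $\E[\SW]\leq(\rho_n+\delta)\cdot\E[\OPT]$, even if it is randomized and knows $F$. Hence, no ordinal mechanism has distortion below $\frac{e}{e-1}$.
\end{theorem}

\begin{proof}
Let each value be $1$ with probability $\varepsilon\in(0,1)$, and let $K$ be the number of values equal to $1$. Put $\pi=\Pr[K=1]=n^2\varepsilon(1-\varepsilon)^{n^2-1}$, and note that $\E[\OPT]\geq\pi$.

Condition on $K=1$. The agent who holds the non-zero value is uniformly random, and the welfare is $1$ if she gets her top item and $0$ otherwise. Whoever she is, the rankings are independent and uniformly random, so her identity is independent of the mechanism's input. The number of agents who get their top item is at most the number of items that somebody ranks first, whose expectation is $n\rho_n$. Hence, $\E[\SW\mid K=1]\leq\rho_n$.

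Since $\SW\leq K$, the outcomes with $K\neq 1$ contribute at most $\E[K]-\pi=n^2\varepsilon-\pi$ to the expected welfare. Therefore,
\[
\frac{\E[\SW]}{\E[\OPT]}\leq\frac{\rho_n\pi+n^2\varepsilon-\pi}{\pi}=\rho_n+(1-\varepsilon)^{1-n^2}-1,
\]
which is at most $\rho_n+\delta$ for small enough $\varepsilon$.
\end{proof}

\subsection{The Random Survivors Mechanism}

Mechanism RS~\citep{CGH26} has two phases.
\begin{enumerate}
\item Each agent $i$ \emph{survives}, independently, with probability $p_i=1-\frac{b_i-1}{3m}$.
\item Each item $g$ goes to an agent chosen uniformly at random among the survivors $i$ with $g\in T_i$. If there is no such agent, it stays unassigned.
\end{enumerate}

\paragraph{Warm-up: unit quotas.}
Suppose that $r\geq 1$ agents request an item independently, each with probability $1/m$, and that a uniformly random requester wins it. Each agent wins with probability $\frac1m\cdot\E\big[\frac{1}{1+B_{r-1}}\big]$, and there is a winner unless nobody makes a request. Summing over the agents gives the classical identity (see, e.g.,~\citep{CS72})
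\begin{equation}\label{eq:unit}
\frac rm\cdot\E\left[\frac{1}{1+B_{r-1}}\right]=1-\left(1-\frac1m\right)^r.
\end{equation}
For $r=m$, this says that on a one-to-one instance RS gives each agent her top item with probability $\rho_m$.

\paragraph{General quotas.}
We now show that no choice of quotas is worse.

\begin{theorem}\label{thm:main}
On every $\bb$-matching instance with $m$ items, the distortion of RS is at most $1/\rho_m<\frac{e}{e-1}$.
\end{theorem}

\begin{proof}
Fix an agent $i$, condition on her values and her ranking, and let $g\in T_i$. We show that she receives $g$ with conditional probability $q\geq\rho_m$. This suffices, since linearity of expectation then gives
\[
\E[\SW]\geq\rho_m\cdot\E\Big[\sum_{i\in[n]} v_i(T_i)\Big]\geq\rho_m\cdot\E[\OPT].
\]
The last inequality holds because no bundle within her quota is worth more to an agent than her favorites.

For $j\neq i$, let $X_j$ indicate that agent $j$ survives and has $g\in T_j$. These indicators are independent of each other and of the survival of $i$, and $\E[X_j]=p_jb_j/m$. Thus,
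\[
q=p_i\cdot\E\left[\frac{1}{1+\sum_{j\neq i}X_j}\right].
\]
Our first lemma lets us split each rival into rivals of quota $1$.

\begin{lemma}\label{lem:split}
Let $Z$ be a non-negative integer random variable with finite variance, and let $X$ be a $0/1$ random variable with $\E[X]\leq\E\big[Z-\frac{Z(Z-1)}{3}\big]$. Then $\E\big[\frac{1}{k+X}\big]\geq\E\big[\frac{1}{k+Z}\big]$ for every $k\geq 1$.
\end{lemma}

\begin{proof}
For every integer $z\geq 0$, we have
\[
f(z):=k(k+1)\left(\frac1k-\frac1{k+z}\right)=z-\frac{z(z-1)}{k+z}\geq z-\frac{z(z-1)}{3}.
\]
The inequality holds because $z(z-1)=0$ unless $z\geq 2$, in which case $k+z\geq 3$. Since $f(X)=X$, we get $\E[f(X)]\leq\E[f(Z)]$, which rearranges to the claim.
\end{proof}

For each $j\neq i$, take a copy $Z_j$ of $B_{b_j}$, independent of everything else. The survival probabilities are exactly what the lemma requires:
\[
\E\left[Z_j-\frac{Z_j(Z_j-1)}{3}\right]=\frac{b_j}{m}-\frac{b_j(b_j-1)}{3m^2}=\frac{p_jb_j}{m}=\E[X_j].
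\]
Replace the variables $X_j$ by the variables $Z_j$ one at a time. At each step, condition on the other summands and apply Lemma~\ref{lem:split} with $k$ equal to one plus their sum. As $\sum_{j\neq i}Z_j$ is distributed as $B_{m-b_i}$, we obtain
\begin{equation}\label{eq:split}
\E\left[\frac{1}{1+\sum_{j\neq i}X_j}\right]\geq\E\left[\frac{1}{1+B_{m-b_i}}\right].
\end{equation}
Now set $r=m-b_i+1\in[m]$, so that $3p_i=2+r/m$. By~(\ref{eq:split}),
\[
3q\geq L(r):=\left(2+\frac rm\right)\cdot\E\left[\frac{1}{1+B_{r-1}}\right].
\]
Our second lemma shows that this bound is weakest when agent $i$ has quota $1$ herself.

\begin{lemma}\label{lem:own}
$L(r)$ is non-increasing in $r$.
\end{lemma}

\begin{proof}
Let $\varphi(0)=1+\frac1m$ and $\varphi(z)=\frac{2}{1+z}$ for $z\geq 1$. Then
\[
L(r)=\E\left[\frac{2}{1+B_{r-1}}\right]+1-\left(1-\frac1m\right)^r=1+\E\left[\varphi(B_{r-1})\right].
\]
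The first equality is~(\ref{eq:unit}), and the second holds because $(1-\frac1m)^r=(1-\frac1m)\cdot\Pr[B_{r-1}=0]$. The function $\varphi$ is decreasing, and an additional trial cannot decrease the number of successes. The lemma follows.
\end{proof}

We conclude that $3q\geq L(r)\geq L(m)=3\rho_m$, where the equality is~(\ref{eq:unit}) with $r=m$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Extensions and Open Problems}\label{sec:conclusion}

Lemma~\ref{lem:split} is not specific to binomial variables. If $Z$ is Poisson with mean $x\in[0,1]$, then
\[
\E\left[Z-\frac{Z(Z-1)}{3}\right]=x\left(1-\frac x3\right)\geq x\left(1-\frac xe\right).
\]
So the lemma also gives the Poisson comparison in the single-item analysis of \citet{DLN26}.

Although RS is optimal for each number of items, it is not optimal for each quota vector. \citet{CGH26} proved that every ordinal mechanism has distortion at least $1/\rho(\bb)$ on $\bb$, where
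\[
\rho(\bb)=1-\prod_{i\in[n]}\left(1-\frac{b_i}{m}\right).
\]
They designed a mechanism that is within a factor of $1.0765$ of this bound, and they asked whether the bound is tight. The answer follows from a result of \citet[Section~1.2]{FV10}, which we now state. Suppose that agents request an item independently, with positive probabilities $x_1,\dots,x_n$ that sum to $1$. Then there is an explicit randomized rule, depending only on these probabilities and on the set of requesters, under which each agent, conditioned on requesting the item, receives it with probability $1-\prod_j(1-x_j)$.

\begin{observation}
The mechanism that applies this rule to each item, with $x_i=b_i/m$ and with each agent requesting her favorites, has distortion at most $1/\rho(\bb)$ on every quota vector $\bb$.
\end{observation}

\begin{proof}
Condition on the values and the ranking of agent $i$. The requests of the other agents are unaffected, so she receives each of her favorites with probability $\rho(\bb)$. The first paragraph of the proof of Theorem~\ref{thm:main} now applies with $\rho(\bb)$ in place of $\rho_m$.
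\end{proof}

This rule needs to see all the requests for an item before assigning it. We leave open the question from~\citep{CGH26} of whether the same guarantee can be achieved in a single pass over the agents, in a suitably chosen random order.

\begin{thebibliography}{10}

\bibitem[Anshelevich et~al.(2021)]{AFSV21}
E.~Anshelevich, A.~Filos-Ratsikas, N.~Shah, and A.~A. Voudouris.
Distortion in social choice problems: The first 15 years and beyond.
In \emph{Proceedings of IJCAI}, 2021.

\bibitem[Brubach et~al.(2021)]{BGMMS21}
B.~Brubach, N.~Grammel, W.~Ma, C.~MacRury, and A.~Srinivasan.
Improved guarantees for offline stochastic matching via new ordered contention resolution schemes.
arXiv:2106.06892 (revised version).

\bibitem[Caragiannis et~al.(2026)]{CGH26}
I.~Caragiannis, V.~Gkatzelis, and S.~Homrighausen.
The distortion of prior-independent $b$-matching mechanisms.
arXiv:2602.11404, 2026.

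\bibitem[Chao and Strawderman(1972)]{CS72}
M.~T. Chao and W.~E. Strawderman.
Negative moments of positive random variables.
\emph{Journal of the American Statistical Association}, 67:429--431, 1972.

\bibitem[Chekuri et~al.(2014)]{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6):1831--1879, 2014.

\bibitem[Dughmi et~al.(2026)]{DLN26}
S.~Dughmi, V.~Livanos, and P.~Nuti.
Optimal contention resolution from samples.
arXiv:2611.08673, 2026.

\bibitem[Feige and Vondr\'ak(2010)]{FV10}
U.~Feige and J.~Vondr\'ak.
The submodular welfare problem with demand queries.
\emph{Theory of Computing}, 6(11):247--290, 2010.

\bibitem[Filos-Ratsikas et~al.(2014)]{FFZ14}
A.~Filos-Ratsikas, S.~K.~S. Frederiksen, and J.~Zhang.
Social welfare in one-sided matchings: Random priority and beyond.
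In \emph{Proceedings of SAGT}, 2014.

\bibitem[Lee and Singla(2018)]{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{Proceedings of ESA}, 2018.

\bibitem[Procaccia and Rosenschein(2006)]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Proceedings of the Workshop on Cooperative Information Agents (CIA)}, 2006.

\end{thebibliography}

\end{document}
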